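\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bern}{\mathcal{B}}

\title{An entropy power inequality for arbitrary integer-valued random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that Shannon's entropy power inequality holds on the integers up to an additive constant: independent integer-valued $X$ and $Y$ of finite entropy satisfy $e^{2H(X+Y)} \geq e^{2H(X)} + e^{2H(Y)} - C$, where $C$ is absolute. No assumption is made on the shape of the two laws or on their relative size, and the result extends to every torsion-free abelian group. Binomial variables show that it is sharp up to the value of $C$. In particular, the error term in Tao's discrete entropy power inequality, previously known to be $O(1/H)$, is $O(e^{-2H})$. The proof passes to the real line by rearrangement, and shows that the cost of doing so is either negligible or paid for by slack in the continuous inequality. We conjecture that $C$ can be replaced by a term which vanishes when both entropies are large.
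\end{abstract}

\section{Introduction}

We study how small the entropy of a sum of two independent discrete random variables can be. For independent real random variables $Z$ and $Z'$ with densities, the answer is given by the entropy power inequality of Shannon \cite{shannon} and Stam \cite{stam}:
\begin{equation} \label{eq:epi}
e^{2h(Z+Z')} \geq e^{2h(Z)} + e^{2h(Z')},
\end{equation}
where $h$ denotes differential entropy. We only use \eqref{eq:epi} for bounded, compactly supported densities. All logarithms are natural, and $\bern(p)$ is the Bernoulli law with parameter $p$.

\begin{definition}
The entropy and the entropy power of a discrete random variable $X$ with mass function $f$ are
\[
H(X) := - \sum_x f(x) \log f(x), \qquad N(X) := e^{2H(X)}.
\]
\end{definition}

The literal analogue of \eqref{eq:epi} is false, since a constant variable has $N=1$. Our main result is that it can only fail by a bounded amount.

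\begin{theorem}[Discrete entropy power inequality] \label{th:main}
There is an absolute constant $C$ with the following property. If $X$ and $Y$ are independent discrete random variables of finite entropy, with values in $\Z$ or in any torsion-free abelian group, then
\begin{equation} \label{eq:main}
N(X+Y) \geq N(X) + N(Y) - C.
\end{equation}
\end{theorem}

By induction, $N(X_1 + \cdots + X_n) \geq \sum_i N(X_i) - (n-1)C$ for independent summands. In terms of entropy we obtain:

\begin{corollary} \label{cor:tao}
In the setting of Theorem \ref{th:main}, with $H_{\max} := \max\{H(X),H(Y)\}$,
\begin{equation} \label{eq:tao}
H(X+Y) \geq \frac{H(X)+H(Y)}{2} + \frac{\log 2}{2} - C e^{-2H_{\max}}.
\end{equation}
\end{corollary}

The search for a discrete form of \eqref{eq:epi} is a long-standing problem, surveyed by Johnson \cite{johnson}. One line of work restricts the class of distributions. Harremo\"{e}s and Vignat \cite{harremoes} proved \eqref{eq:main} with $C=0$ for symmetric binomial variables. Woo and Madiman \cite{woo} proved it with $C=1$ for variables uniform on finite sets. Yu and Johnson \cite{yu} replaced scaling by thinning, and obtained a linear form of \eqref{eq:epi} for ultra-log-concave variables. Their inequality implies a special case of the Shepp--Olkin conjecture \cite{shepp}, that the entropy of a sum of independent Bernoulli variables is concave in the parameters. Hillion and Johnson \cite{hillion} proved that conjecture in full, as part of a programme of finding discrete counterparts to continuous entropy inequalities.

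A second line of work allows arbitrary distributions, and aims for the weaker inequality \eqref{eq:tao}. Tao \cite{tao} proved it for identically distributed summands, with an unspecified error tending to zero as $H_{\max} \to \infty$. Haghighatshoar, Abbe and Telatar \cite{hat} gave explicit bounds which cover different distributions, with a smaller gain than $\frac12 \log 2$. Gavalakis \cite{gavalakis} obtained explicit rates under log-concavity. See also \cite{ggk} for prime fields, and \cite{liu} for Tao's conjecture on more summands.

The strongest general result known to us is due to Wang \cite{wang}, who proved \eqref{eq:tao} with an error of order $1/H_{\max}$. On the scale of entropy power this is an error of order $N/\log N$, which Theorem \ref{th:main} reduces to a constant. Moreover, \eqref{eq:tao} says nothing beyond $H(X+Y) \geq H(X)$ once $N(X) \geq 4N(Y)$, whereas \eqref{eq:main} is sharp up to $C$ whatever the ratio of $N(X)$ to $N(Y)$. The value of $C$ that we obtain is explicit but enormous, so the bounds of \cite{hat,wang} remain better at moderate entropies.

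The difficulty is easy to locate. Add independent uniform variables on $[0,1]$ to integer-valued $X$ and $Y$, which does not change their entropies. The resulting sum has differential entropy $\int_0^1 H(X+Y+B_p) \, dp$, where $B_p \sim \bern(p)$. The integrand is concave in $p$, so \eqref{eq:epi} gives $N(X+Y+B_{1/2}) \geq N(X)+N(Y)$. However, the extra coin can multiply the entropy power by as much as $4$.

Our strategy is to rearrange $X$ and $Y$ into symmetric unimodal real variables $X^*$ and $Y^*$, at a cost controlled by a discrete Fisher information of $X^*+Y^*$. We then prove a dichotomy. If this Fisher information is much smaller than that of $X^*$, then applying \eqref{eq:epi} to $X^*+B_{1/2}$ and $Y^*$ gains more than the whole cost. If it is not, then the cost is only a fraction $O(1/N(Y))$ of the gain $h(X^*+Y^*)-h(X^*)$, and this amounts to a bounded loss of entropy power. The dichotomy requires the law of $Y$ to live mostly on one scale. When it does not, a crude estimate suffices.

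The rest of the paper is organized as follows. Section \ref{sec:technical} states four technical results, which are proved in the appendix. Section \ref{sec:proof} deduces Theorem \ref{th:main} from them. Section \ref{sec:sharp} discusses sharpness and proposes a refinement.

\section{Technical results used in the proof} \label{sec:technical}

In this section all discrete variables are finitely supported in a torsion-free abelian group, and all densities are bounded and compactly supported. We write $U$ and $U'$ for uniform variables on $[-1/2,1/2]$, and $B$ for a $\bern(1/2)$ variable. These are independent of each other and of everything else.

\subsection{Adding a fair coin}

\begin{definition}
For a real random variable $Z$ with density $f$, write $\tau f(x) := f(x-1)$ and
\[
V(Z) := \frac12 \int \frac{(f - \tau f)^2}{f + \tau f},
\]
where the integrand is zero if the denominator vanishes.
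\end{definition}

Thus $V$ is a Fisher information at unit scale, which is always finite. It measures the effect of adding a coin, by a standard comparison of divergences (see Tops{\o}e \cite{topsoe}):

\begin{lemma} \label{lem:coin}
We have $\frac12 V(Z) \leq h(Z+B) - h(Z) \leq V(Z)$.
\end{lemma}

\subsection{Widths and rearrangement}

Let $X$ have mass function $f$. List its values as $x_1, \ldots, x_n$ with $f(x_1) \geq \cdots \geq f(x_n)$, and put $f(x_{n+1}) := 0$. We can generate $X$ by first choosing an integer $L$ with
\[
\pr(L = a) = a \left( f(x_a) - f(x_{a+1}) \right), \qquad 1 \leq a \leq n,
\]
and then choosing $X$ uniformly from $\{x_1, \ldots, x_L\}$.

\begin{definition}
We call $L$ the width of $X$, and the real random variable $X^* := LU$ its rearrangement. For a second variable $Y$, independent of $X$, we write $M$ for the width and $Y^* := MU'$.
\end{definition}

The density of $X^*$ equals $f(x_j)$ on $\{ j-1 < 2|x| < j \}$, a set of length one. Hence
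\[
h(X^*) = H(X), \qquad h(Y^*) = H(Y).
\]

\begin{proposition} \label{prop:rearr}
For independent $X$ and $Y$,
\[
H(X+Y) \geq h(X^*+Y^*) - 6 \, V(X^*+Y^*).
\]
\end{proposition}

The proof starts from the counting inequality of Pollard \cite{pollard}. The idea of bounding the entropy of a discrete sum by rearranging level sets is due to Wang, Woo and Madiman (see \cite{mww}), building on Lev \cite{lev}. What matters here is that the error depends only on the smoothness of the rearranged \emph{sum}.

We also need to know that the width cannot often be much smaller than $e^{H}$, unless it is sometimes much larger. We write $\xi_+$ and $\xi_-$ for the positive and negative parts of $\xi$.

\begin{lemma} \label{lem:width}
If $\xi := \log M - H(Y)$, then $\ex \, \xi_- \leq 3 \, \ex \, \xi_+ + 7$.
\end{lemma}

\subsection{Smoothing by a wide variable}

The next bound is the source of the dichotomy described in the introduction.

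\begin{proposition} \label{prop:smooth}
Let $Z$ have a density and be independent of $Y^* = MU'$. Suppose that $\eta, s > 0$ satisfy $\eta s \geq 1$ and $\pr(M < s) \leq \eta$. Then
\[
V(Z+Y^*) \leq 10 \eta \, V(Z) + \frac{2}{(\eta s)^2} \left( h(Z+Y^*) - h(Z) \right).
\]
\end{proposition}

As in the argument of Stam \cite{stam} and Blachman \cite{blachman}, the derivative of a convolution is shared between its two factors. Here the share depends on position: the smooth part of the density of $Y^*$ absorbs the derivative itself, and the small remainder passes it on to $Z$.

\section{Proof of the entropy power inequality} \label{sec:proof}

We fix the constants
\[
\eta := 10^{-3}, \qquad \gamma := \eta^2 e^{-26/\eta}, \qquad C := 48/\gamma.
\]

\begin{proposition} \label{prop:reduce}
It is enough to prove \eqref{eq:main} for finitely supported $X$ and $Y$ with $N(X) \geq N(Y) > C$.
\end{proposition}

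\begin{proof}
Let $E_n$ and $E_n'$ be finite sets increasing to the supports of $X$ and $Y$, and let $X_n$ and $Y_n$ be the variables conditioned to lie in these sets. Since the entropies are finite, $H(X_n) \to H(X)$ and $H(Y_n) \to H(Y)$. Conditioning reduces entropy, so
\[
H(X+Y) \geq \pr(X \in E_n) \, \pr(Y \in E_n') \, H(X_n+Y_n).
\]
The finitely supported case therefore implies the general one. By symmetry we may take $N(X) \geq N(Y)$. If $N(Y) \leq C$, then \eqref{eq:main} follows from $N(X+Y) \geq N(X)$.
\end{proof}

We begin with a crude bound for a uniform summand.

\begin{lemma} \label{lem:uniform}
Let $X$ be finitely supported, and let $W$ be independent of $X$ and uniform on a set of size $b \geq 10^4$. Then
\[
H(X+W) - H(X) \geq \frac14 \log \left( 1 + \frac{b^2}{N(X)} \right).
\]
\end{lemma}

\begin{proof}
Here $W^* = bU'$. Put $I := h(X^*+W^*) - h(X^*)$. With probability at least $2/3$, the variable $W^*$ lies in a fixed interval of length $2 \lfloor b/2 \rfloor$. Conditionally on this event it is the sum of $B$ and an independent variable, which is uniform on alternate unit subintervals. Conditioning does not increase entropy, and nor does removing an independent summand. So by Lemma \ref{lem:coin},
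\[
I \geq \tfrac23 \left( h(X^*+B) - h(X^*) \right) \geq \tfrac13 V(X^*).
\]
Proposition \ref{prop:smooth} with $s = b$ now gives
\[
V(X^*+W^*) \leq \left( 30 \eta + \frac{2}{(\eta b)^2} \right) I \leq \frac{I}{20}.
\]
By Proposition \ref{prop:rearr}, $H(X+W) - H(X) \geq I - 6I/20 \geq I/2$. Finally, \eqref{eq:epi} shows that $I \geq \frac12 \log(1 + b^2/N(X))$.
\end{proof}

From now on $X$ and $Y$ are as in Proposition \ref{prop:reduce}, and we set
\[
z := \frac{N(Y)}{N(X)} \in (0,1], \qquad \xi := \log M - H(Y).
\]

\begin{lemma} \label{lem:tail}
If $\ex \, \xi_+ \geq 2$, then $N(X+Y) \geq N(X) + N(Y)$.
\end{lemma}

\begin{proof}
Given $M$, the variable $Y$ is uniform on a set of size $M$, and $M^2/N(X) = z e^{2\xi}$. If $\xi > 0$, then $M > \sqrt{C} > 10^4$ and Lemma \ref{lem:uniform} applies. For other values of $M$ we use the fact that adding $Y$ cannot decrease entropy. Hence
\[
H(X+Y) - H(X) \geq H(X+Y \mid M) - H(X) \geq \frac14 \, \ex \left[ \log(1 + z e^{2\xi}) \, \mathbf{1}_{\{\xi > 0\}} \right].
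\]
The function $t \mapsto \log(1 + z e^{2t})$ is convex. At $t=0$ it is positive and has slope $2z/(1+z) \geq z$, so it is at least $zt$ for $t \geq 0$. We deduce that
\[
H(X+Y) - H(X) \geq \frac{z}{4} \, \ex \, \xi_+ \geq \frac{z}{2} \geq \frac12 \log(1+z),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:tail} we may assume that $\ex \, \xi_+ < 2$. Lemma \ref{lem:width} then gives $\ex \, \xi_- \leq 13$. Choose $s := e^{H(Y) - 13/\eta}$. By Markov's inequality,
\[
\pr(M < s) = \pr(\xi_- > 13/\eta) \leq \eta,
\]
and $(\eta s)^2 = \gamma N(Y) > 48$. Write
\[
v := V(X^*+Y^*), \qquad I := h(X^*+Y^*) - h(X^*).
\]
Proposition \ref{prop:smooth} with $Z = X^*$ gives $v \leq 10 \eta V(X^*) + 2I/(\gamma N(Y))$. One of the two terms on the right is at least $v/2$, which leaves two cases.

\medskip
\noindent \emph{Case 1: $v \leq 20 \eta V(X^*) = V(X^*)/50$.}
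Put $\ell := h(X^*+B) - h(X^*) \geq 0$. We apply \eqref{eq:epi} to $X^*+B$ and $Y^*$. Using $N(X) \geq N(Y)$ and the convexity of the exponential,
\[
e^{2h(X^*+Y^*+B)} \geq N(X) e^{2\ell} + N(Y) \geq \left( N(X) + N(Y) \right) e^{\ell}.
\]
By Lemma \ref{lem:coin}, $\ell \geq V(X^*)/2$ and $h(X^*+Y^*+B) \leq h(X^*+Y^*) + v$. Combining these bounds with Proposition \ref{prop:rearr}, we obtain
\[
H(X+Y) \geq \frac12 \log \left( N(X) + N(Y) \right) + \frac{V(X^*)}{4} - 7v.
\]
Since $7/50 < 1/4$, in this case $N(X+Y) \geq N(X)+N(Y)$.

\medskip
\noindent \emph{Case 2: $v \leq 4I/(\gamma N(Y))$.}
Put $\theta := 24/(\gamma N(Y)) = C/(2N(Y))$, so that $\theta < 1/2$ and $6v \leq \theta I$. Proposition \ref{prop:rearr} and \eqref{eq:epi} give
\[
H(X+Y) - H(X) \geq (1-\theta) I \geq \frac{1-\theta}{2} \log(1+z).
\]
Since $(1+z)^{-\theta} \geq 1 - \theta z$, it follows that
\[
N(X+Y) \geq \left( N(X) + N(Y) \right)(1 - \theta z) = N(X) + N(Y) - \theta (1+z) N(Y).
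\]
The last term is at most $2 \theta N(Y) = C$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tao}]
Let $a := N(X) \geq b := N(Y)$. As $a + b \geq 2\sqrt{ab}$, it is enough to show that
\[
H(X+Y) \geq \tfrac12 \log(a+b) - C/a.
\]
If $a \geq 2C$, this follows from $N(X+Y) \geq (a+b)(1 - C/a)$, because $\log(1-t) \geq -2t$ on $[0,1/2]$. If $a < 2C$, it follows from $N(X+Y) \geq a \geq (a+b)/2$, because $C/a > \frac12 > \frac12 \log 2$.
\end{proof}

\section{Sharpness and the optimal constant} \label{sec:sharp}

The hypothesis on torsion cannot be dropped: if $X$ and $Y$ are uniform on a large finite subgroup, then $N(X+Y) = N(X) = N(Y)$. On the integers, Theorem \ref{th:main} solves the following extremal problem up to a bounded error.

\begin{definition}
For $a, b \geq 1$, let $\mathcal{N}(a,b)$ be the infimum of $N(X+Y)$ over independent integer-valued $X$ and $Y$ with $N(X) \geq a$ and $N(Y) \geq b$.
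\end{definition}

\begin{proposition} \label{prop:sharp} \mbox{ }
\begin{enumerate}
\item We have $\mathcal{N}(a,b) = a + b + O(1)$, uniformly in $a, b \geq 1$.
\item Inequality \eqref{eq:main} is false with $C = 1$.
\end{enumerate}
\end{proposition}

\begin{proof} \mbox{ }
\begin{enumerate}
\item The lower bound is Theorem \ref{th:main}. For the upper bound, let $S_n \sim {\rm Bin}(n,1/2)$. It is known that $H(S_n) = \frac12 \log(\pi e n/2) + O(1/n)$ (see \cite{adell}), so $N(S_n) = \pi e n/2 + O(1)$. Take $n$ and $m$ minimal with $N(S_n) \geq a$ and $N(S_m) \geq b$. The sum of independent copies of $S_n$ and $S_m$ has the law of $S_{n+m}$, and $N(S_{n+m}) \leq a + b + O(1)$.

\item Let $X$ and $Y$ be independent $\bern(p)$ variables, and write $N := N(X)$. Then $H(X+Y) = 2H(X) - 2p(1-p) \log 2$, so
\[
N(X) + N(Y) - N(X+Y) = 1 - (N-1)^2 + N^2 \left( 1 - 2^{-4p(1-p)} \right).
\]
As $p \to 0$ we have $(N-1)^2 = O(p^2 \log^2 p)$, while the last term is asymptotic to $4p \log 2$. The right side therefore exceeds $1$ for small $p$. \qedhere
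\end{enumerate}
\end{proof}

We have not determined the best value of $C$, and we expect it to be far smaller than the one in Section \ref{sec:proof}. The examples above which force a loss involve a summand of small entropy. This leads us to propose:

\begin{conjecture} \label{conj:vanish}
For each $\varepsilon > 0$ there is an $N_0$ such that independent integer-valued $X$ and $Y$ with $N(X), N(Y) \geq N_0$ satisfy $N(X+Y) \geq N(X) + N(Y) - \varepsilon$.
\end{conjecture}

Our proof gives this inequality with no loss at all in Lemma \ref{lem:tail} and in Case 1, so only Case 2 remains. There the error term of Proposition \ref{prop:rearr} is already of order $1/N$ for binomial variables, and a finer comparison with the continuous problem would be needed.

\appendix

\section{Proofs of the technical results}

\subsection{Proof of Lemma \ref{lem:coin}}

The density of $Z+B$ is $m := (f + \tau f)/2$. Write $f = m(1+t)$ and $\tau f = m(1-t)$, where $t$ is a function with $|t| \leq 1$. Then $V(Z) = \int m t^2$. Since $f$ and $\tau f$ have the same entropy,
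\[
h(Z+B) - h(Z) = \int m \, \frac{(1+t) \log(1+t) + (1-t) \log(1-t)}{2} = \int m \sum_{j \geq 1} \frac{t^{2j}}{2j(2j-1)}.
\]
The series lies between $t^2/2$ and $t^2 \log 2$. \qed

\subsection{Proof of Proposition \ref{prop:rearr}}

\emph{Step 1: a majorant for the law of $X+Y$.}
The supports of $X$ and $Y$ generate a group isomorphic to some $\Z^r$, which we order lexicographically. Take two sets $\{ \alpha_1 < \cdots < \alpha_a \}$ and $\{ \beta_1 < \cdots < \beta_b \}$ in this group, and an integer $t$ with $0 \leq t \leq \min(a,b)$. For $1 \leq l \leq t$, the sum $\alpha_i + \beta_j$ is strictly increasing as $(i,j)$ runs along the path
\[
(l,1), \ldots, (l,b-l+1), (l+1,b-l+1), \ldots, (a,b-l+1).
\]
These $t$ paths cover every pair $(i,j)$ except the $(a-t)(b-t)$ pairs with $i > t$ and $j \leq b-t$. So for any set $E$ of size $m$,
\begin{equation} \label{eq:pollard}
\# \{ (i,j) : \alpha_i + \beta_j \in E \} \leq tm + (a-t)(b-t).
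\end{equation}
This is the integer case of Pollard's inequality \cite{pollard}.

For $x \geq 0$, define $\Psi_{a,b}(x)$ and $\Phi_{a,b}(x)$ as the minimum of
\begin{equation} \label{eq:quad}
\frac{tx + (a-t)(b-t)}{ab}, \qquad 0 \leq t \leq \min(a,b),
\end{equation}
over integer $t$ and over real $t$ respectively. Put $\Psi := \ex \, \Psi_{L,M}$ and $\Phi := \ex \, \Phi_{L,M}$. The function $\Psi$ is concave and non-decreasing, vanishes at $0$, and equals $1$ for large $x$. Hence
\[
p_m := \Psi(m) - \Psi(m-1), \qquad m \geq 1,
\]
is a non-increasing probability sequence with finite support. Conditioning on the widths and using \eqref{eq:pollard}, we find that $\pr(X+Y \in E) \leq \Psi(m)$ whenever $|E| = m$. Thus $p$ majorizes the mass function of $X+Y$, and by the Schur concavity of entropy,
\begin{equation} \label{eq:major}
H(X+Y) \geq H(p).
\end{equation}

\medskip
\noindent \emph{Step 2: comparison with the continuous sum.}
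The real minimizer in \eqref{eq:quad} is the point $t_x$ of $[0,\min(a,b)]$ nearest to $(a+b-x)/2$. So $\Phi_{a,b}(0) = 0$ and $\Phi_{a,b}'(x) = t_x/(ab)$, which is the density of $aU + bU'$ at $x/2$. If $K$ is the density of $X^*+Y^*$, it follows that
\[
k(x) := \Phi'(x) = K(x/2), \qquad x \geq 0.
\]
The function $k$ is a non-increasing probability density on $[0,\infty)$, affine between consecutive integers, and it has the same entropy as $K$. For $m \geq 1$ define
\[
u_m := \Phi(m) - \Phi(m-1) = \frac{k(m-1) + k(m)}{2}, \qquad d_m := k(m-1) - k(m).
\]
Note that $0 \leq d_m \leq 2u_m$. Jensen's inequality on each unit interval gives
\begin{equation} \label{eq:jensen}
H(u) \geq h(X^*+Y^*).
\end{equation}

Let $e_m := \Psi(m) - \Phi(m)$, so that $e_0 = 0$ and $p_m - u_m = e_m - e_{m-1}$. For fixed $a$, $b$ and integer $m \geq 1$, either $t_m$ is an integer and $\Psi_{a,b}(m) = \Phi_{a,b}(m)$, or $t_m$ is half an odd integer. In the second case
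\[
\Psi_{a,b}(m) - \Phi_{a,b}(m) = \frac{1}{4ab}, \qquad t_{m-1} - t_m = t_m - t_{m+1} = \frac12.
\]
Averaging over the widths, we obtain
\begin{equation} \label{eq:em}
0 \leq e_m \leq \tfrac12 \min(d_m, d_{m+1}).
\end{equation}
In particular $|p_m - u_m| \leq d_m/2$, and $p_m = 0$ whenever $u_m = 0$. Write $Q := \sum_m d_m^2/u_m$, the sum being over those $m$ with $u_m > 0$. Summation by parts gives
\begin{equation} \label{eq:parts}
H(u) - H(p) = \sum_m p_m \log \frac{p_m}{u_m} + \sum_{m : \, e_m > 0} e_m \log \frac{u_m}{u_{m+1}}.
\end{equation}
The first sum is at most $\sum_m (p_m - u_m)^2/u_m \leq Q/4$. For the second, we use $u_m - u_{m+1} = (d_m + d_{m+1})/2$, the bound \eqref{eq:em}, and the inequality $\log(x/y) \leq (x-y)/\sqrt{xy}$ for $x \geq y > 0$. Together they give
\[
e_m \log \frac{u_m}{u_{m+1}} \leq \frac{d_m d_{m+1}}{2 \sqrt{u_m u_{m+1}}} \leq \frac14 \left( \frac{d_m^2}{u_m} + \frac{d_{m+1}^2}{u_{m+1}} \right),
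\]
so the second sum is at most $Q/2$. From \eqref{eq:major}, \eqref{eq:jensen} and \eqref{eq:parts} we conclude that
\begin{equation} \label{eq:Q}
H(X+Y) \geq h(X^*+Y^*) - \tfrac34 Q.
\end{equation}

\medskip
\noindent \emph{Step 3: bounding $Q$.}
Since $K$ is even, discarding the interval $[0,1]$ from the integral which defines $V$ gives
\[
V(X^*+Y^*) \geq \int_0^\infty \frac{(K(y) - K(y+1))^2}{K(y) + K(y+1)} \, dy = \frac12 \int_0^\infty \frac{(k(x) - k(x+2))^2}{k(x) + k(x+2)} \, dx.
\]
For $m \geq 2$ and $x \in [m-2,m-1]$ we have $k(x) \geq k(m-1) \geq k(m) \geq k(x+2)$. On the set $\alpha \geq \beta \geq 0$, the function $(\alpha - \beta)^2/(\alpha + \beta)$ increases with $\alpha$ and decreases with $\beta$. The last integrand is therefore at least $d_m^2/(2u_m)$ on this interval, and
\[
\sum_{m \geq 2} \frac{d_m^2}{u_m} \leq 4 \, V(X^*+Y^*).
\]
Only pairs of widths with $a = b$ contribute to $d_1$, and each contributes the same amount to $d_2$. Hence $d_1 \leq d_2$. As $u_1 \geq u_2$, the term $m=1$ of $Q$ is at most the term $m=2$. So $Q \leq 8 V(X^*+Y^*)$, and the result follows from \eqref{eq:Q}. \qed

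\subsection{Proof of Lemma \ref{lem:width}}

Let $J := \lceil \xi \rceil$. Given $J = j$ we have $M \leq e^{H(Y)+j}$. Since the sets from which $Y$ is drawn are nested, $Y$ then takes at most $e^{H(Y)+j}$ values. Thus
\[
H(Y) \leq H(J) + H(Y \mid J) \leq H(J) + H(Y) + \ex J.
\]
Comparing the law of $J$ with the mass function proportional to $e^{-|j|/2}$ shows that
\[
H(J) \leq \tfrac12 \ex |J| + \log \sum_{j \in \Z} e^{-|j|/2} \leq \tfrac12 \ex |J| + \tfrac32.
\]
So $0 \leq \ex J + \frac12 \ex |J| + \frac32$, which is to say that $\ex J_- \leq 3 \, \ex J_+ + 3$. It remains to note that $\xi_- \leq J_- + 1$ and $J_+ \leq \xi_+ + 1$. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $f$ and $g$ be the densities of $Z$ and $Y^*$, and put $r := \eta s \geq 1$. We first split $g$ into a smooth part and a small part. For $b \geq s$, consider the trapezoid
\[
\phi_b(y) := \frac1b \min \left\{ 1, \frac{(b/2 - 1 - |y|)_+}{r} \right\}.
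\]
It lies below the density $b^{-1} \mathbf{1}_{[-b/2,b/2]}$ of $bU'$, and its integral is at least $1 - 2(1+r)/b \geq 1 - 4\eta$. The difference $\phi_b - \tau \phi_b$ vanishes outside $[-b/2,b/2]$, and has absolute value at most $1/(br)$. Therefore the functions $g_0 := \ex [ \phi_M \mathbf{1}_{\{M \geq s\}} ]$ and $g_1 := g - g_0$ satisfy
\begin{equation} \label{eq:split}
|g_0 - \tau g_0| \leq \frac{g}{r}, \qquad 0 \leq g_1 \leq g, \qquad \int g_1 \leq 5 \eta.
\end{equation}

The density $K := f * g$ of $Z + Y^*$ satisfies $K - \tau K = F_0 + F_1$, where
\[
F_0 := f * (g_0 - \tau g_0), \qquad F_1 := (f - \tau f) * g_1.
\]
By \eqref{eq:split}, $F_0$ vanishes wherever $K$ does, and $F_1$ vanishes wherever $K + \tau K$ does. Using $(F_0 + F_1)^2 \leq 2F_0^2 + 2F_1^2$, we get
\begin{equation} \label{eq:two}
V(Z+Y^*) \leq \int \frac{F_0^2}{K} + \int \frac{F_1^2}{K + \tau K}.
\end{equation}

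For the second integral, the Cauchy--Schwarz inequality gives
\[
F_1^2 \leq \left( \frac{(f - \tau f)^2}{f + \tau f} * g_1 \right) \left( (f + \tau f) * g_1 \right) \leq \left( \frac{(f - \tau f)^2}{f + \tau f} * g_1 \right) (K + \tau K).
\]
That integral is therefore at most $2V(Z) \int g_1 \leq 10 \eta V(Z)$.

For the first, define $\psi := (g_0 - \tau g_0)/g$ on $\{g > 0\}$. Then $|\psi| \leq 1/r$ and $\ex \, \psi(Y^*) = 0$. Moreover,
\[
\frac{F_0(x)}{K(x)} = \ex \left[ \psi(Y^*) \mid Z + Y^* = x \right].
\]
By Pinsker's inequality, the square of this conditional expectation is at most $2/r^2$ times the relative entropy of the conditional law of $Y^*$ with respect to its unconditional law. Averaging over $x$ turns that relative entropy into the mutual information between $Y^*$ and $Z+Y^*$, so
\[
\int \frac{F_0^2}{K} \leq \frac{2}{r^2} \left( h(Z+Y^*) - h(Z) \right).
\]
Substituting the two bounds into \eqref{eq:two} proves the proposition. \qed

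\end{document}
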